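\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}
\def\gM{{\mathfrak M}}\def\gN{{\mathfrak N}}
\def\la{\langle}\def\ra{\rangle}\def\wt{\widetilde}\def\om{\omega}\def\s{\sigma}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Base loci of linear systems on holomorphic symplectic manifolds}
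\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $L$ be a nef and big line bundle on a $K3$ surface. Mayer~\cite{mayer} proved that the base locus of $|L|$ is either empty or a smooth rational curve, and that $|2L|$ has no base points. The higher dimensional analogues of $K3$ surfaces are the irreducible symplectic manifolds, i.e.~the simply connected compact K\"ahler manifolds whose holomorphic $2$-forms are the multiples of a symplectic form. O'Grady~\cite{ogrady} asked how much of the theory of linear systems on a $K3$ survives in arbitrary dimension. He concentrated on manifolds of $K3^{[n]}$-type, the deformations of the Hilbert scheme of $n$ points on a $K3$, and so shall we.

The results on base points that we are aware of are of three kinds.
\begin{itemize}
\item[(1)] Rie\ss~\cite{riess} classified the fixed divisors of nef and big line bundles, and showed that $|2L|$ has none. This settles the question in codimension $1$.
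\item[(2)] A generic polarization is free if its degree is large with respect to $n$, see Debarre~\cite{debarre}, Pilastro~\cite{pilastro} and, for Kummer type, Varesco~\cite{varesco}.
\item[(3)] The general theory of adjoint linear systems applies. Fujita's freeness conjecture, a proof of which is given in the preprint~\cite{fujita} (see also~\cite{han}), says that $|kL|$ is free if $L$ is ample and $k\ge 2n+1$.
\end{itemize}
If $L$ is arbitrary, $k$ is fixed and $n$ is large, none of these excludes a base locus of codimension $2$. We will prove a form of Mayer's Theorem in every codimension, with constants that depend neither on $n$ nor on $L$.

We need some notation. Let $X$ be of $K3^{[n]}$-type, $n\ge 2$. Markman (\S 9 of~\cite{markman}) extended $H^2(X;\ZZ)$, with Beauville's form~\cite{beau}, to a weight-two Hodge structure $\wt H(X)$ on the even unimodular lattice of signature $(4,20)$. One has
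\begin{equation}\label{markemb}
H^2(X;\ZZ)=v^{\bot}\subset\wt H(X),
\end{equation}
where $v$ is primitive, of type $(1,1)$, and $v^2=2n-2$. The embedding is locally constant in families.

\begin{dfn}
A projective manifold $X$ of $K3^{[n]}$-type is {\sl modular} if $\wt H(X)$ contains a non-zero isotropic integral class of type $(1,1)$.
\end{dfn}

These are the smooth moduli spaces of stable sheaves or complexes on possibly twisted projective $K3$ surfaces, see~\cite{huy} and Subsection~\ref{choice}. They include all Hilbert schemes of points on such a surface, every $X$ with a Lagrangian fibration and, by Meyer's Theorem, every $X$ of Picard number at least $4$.

For an irreducible subvariety $Y\subset X$ let $\rk(Y)$ be the rank of the restriction to $Y$ of the symplectic form, at a general point. Linear algebra gives
\begin{equation}\label{rankcod}
\rk(Y)\ge 2n-2\cod(Y,X).
\end{equation}

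\begin{thm}\label{main}
Let $X$ be a modular manifold of $K3^{[n]}$-type, $L$ a nef and big line bundle on $X$ and $k\ge 1$. If $Y$ is an irreducible subvariety of the base locus of $|kL|$ then
\begin{equation}\label{mainineq}
\rk(Y)\le 2(n-k).
\end{equation}
\end{thm}

\begin{crl}\label{maincor}
With the same hypotheses, every component of the base locus of $|kL|$ has codimension at least $k$. The base locus of $|nL|$ is isotropic, and that of $|kL|$ is empty for $k>n$.
\end{crl}

For $n=1$ the last assertion is Mayer's. Very general polarized manifolds are not modular, but a density argument extends the result to them, and in fact to almost all polarized manifolds.

\begin{thm}\label{almostall}
Fix $n\ge2$ and $d\ge1$. With at most finitely many exceptions up to isomorphism, every couple $(X,L)$ with $X$ of $K3^{[n]}$-type and $L$ ample of Beauville square $2d$ satisfies the conclusions of Theorem~\ref{main} and Corollary~\ref{maincor} for all $k$.
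\end{thm}

Let us say what we do not prove. We do not decide whether $|2L|$, or any multiple independent of $n$, is free for every ample $L$. Inequality~(\ref{mainineq}) is sharp for $k=1$, and we do not know whether it is for $k\ge 2$. We know of no exception in Theorem~\ref{almostall}.

The sections that we use are the theta functions which appear in Strange duality, see \S 5.3 of~\cite{ogrady}. Write $X$ as a moduli space of complexes $E$ and let $w$ be the Mukai vector corresponding to $L$. A stable complex $F$ with Mukai vector $kw$ gives a section of $kL$ vanishing where $\Hom(F,E)\not=0$. Suppose that all these sections vanish on $Y$, and consider the cones $C$ of the maps $F\to E$. Mukai's $2$-form is additive, so it has large rank on the family of cones. If some cone is unstable, its stable factors have too few moduli to carry a form of that rank unless~(\ref{mainineq}) holds. If all cones are stable, then $\PP\Hom(F,E)$ gives isotropic directions in the moduli space of $C$. There are many such directions, because $\dim\Hom(F,E)$ is divisible by $k$ for general $F$.

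Several of these ideas have antecedents. Theta functions were used to produce sections by Faltings~\cite{faltings}, and the unstable case is a symplectic counterpart of Popa's dimension count for vector bundles on curves~\cite{popa}. The divisibility is modelled on Hoffmann's results on weights~\cite{hoffmann} and on the regularity lemma of Ivanyos, Qiao and Subrahmanyam~\cite{iqs}, which Derksen and Makam~\cite{dm} used to bound degrees of matrix semi-invariants. The description of Mukai's form through the second Chern class is familiar from the study of $0$-cycles, see~\cite{ogchow}.

Section~\ref{moduli} collects what we need on moduli of complexes. In Section~\ref{test} we choose the complexes $F$. Theorem~\ref{main} is proved in Section~\ref{proof} and Theorem~\ref{almostall} in Section~\ref{deform}. The last section contains an example and the analogous result for generalized Kummer varieties.

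\section{Moduli of complexes on a $K3$ surface}\label{moduli}
\subsection{Stability conditions}
Let $S$ be a projective $K3$ surface, $\alpha$ a Brauer class on $S$ and $\cD:=D^b(S,\alpha)$. Let $N$ be the lattice of integral $(1,1)$-classes in the twisted Mukai lattice $\wt H(S,\alpha)$. It is even, of signature $(2,\rho(S))$. An object $A$ of $\cD$ has a Mukai vector $v(A)\in N$, and
$$\chi(A,B)=-\la v(A),v(B)\ra,\qquad \Ext^i(A,B)\cong\Ext^{2-i}(B,A)^{\vee}.$$
A {\sl root} is an element of $N$ of square $-2$. We recall the following facts.
\begin{itemize}
\item[(S1)] The set of $\Omega\in N\otimes\CC$ whose real and imaginary parts span a positive definite plane has two components, corresponding to the two orientations. For one of them, $\cP^{+}$, a component $\Stab^{\dagger}$ of the space of stability conditions is a covering of $\cP^{+}\setminus\bigcup_{s\text{ root}}s^{\bot}$. A stability condition over $\Omega$ has central charge $\la\Omega,\cdot\ra$. See~\cite{bridgeland,hms}.
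\item[(S2)] For a fixed object, stability is an open and semistability a closed condition on $\s\in\Stab^{\dagger}$, and the phase is continuous. Given $u\in N$ and $\s$, an object of class $u$ which is semistable for a stability condition close enough to $\s$ is $\s$-semistable. See \S 9 of~\cite{bridgeland}.
\item[(S3)] Stability and semistability are open in families. The $\s$-semistable objects of class $u$ and given phase form a stack $\gM_{\s}(u)$ of finite type, which has a good moduli space~\cite{toda,ahh,blmnps}. Its stable locus is a $\CC^{*}$-gerbe over a smooth algebraic space $M^{s}_{\s}(u)$ of dimension $u^2+2$, which carries Mukai's symplectic form~\cite{mukai,inaba}.
\item[(S4)] Let $u$ be primitive with $u^2\ge-2$ and let $\s$ lie on no wall for $u$. Then $M^s_{\s}(u)$ is non-empty. If $u^2\ge2$ it is a projective manifold of $K3^{[u^2/2+1]}$-type, and determinant line bundles give a Hodge isometry $\theta\colon u^{\bot}\to H^2(M^s_{\s}(u);\ZZ)$ which identifies~(\ref{markemb}) with $u^{\bot}\subset\wt H(S,\alpha)$. If moreover $\la\mathrm{Re}\,\Omega,u\ra=0$, then one of $\pm\theta(\mathrm{Re}\,\Omega)$ is ample. See~\cite{bm1,bm2}.
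\end{itemize}
The {\sl stable factors} of an object are the Jordan-H\"older factors of its Harder-Narasimhan factors. A {\sl family} over a variety $T$ is an $\alpha$-twisted perfect complex on $S\times T$. Varieties are irreducible.

\begin{lmm}\label{relfilt}
Let $\cC$ be a family over a variety $T$, such that the stable factors of its members have phases in a fixed interval of length less than $1$. There is a dominant map $T'\to T$, with $T'$ a smooth variety, such that the pull-back of $\cC$ is an iterated extension of families $\cC_1,\ldots,\cC_l$ whose members are, at each point, its stable factors.
\end{lmm}
\begin{proof}
By~(S3) the filtered objects whose factors are stable, with prescribed classes and phases, are parametrized by a stack of finite type. There are countably many choices of classes and phases. Thus $T$ is covered by the images of countably many varieties over which a filtration as stated exists. One of them dominates $T$, and we take its smooth locus.
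\end{proof}

\subsection{Mukai's $2$-form}
Let $\cC$ be a family over a smooth variety $T$, with Kodaira-Spencer map $\kappa$. Fix an isomorphism $H^2(\cO_S)\cong\CC$. Mukai's $2$-form on $T$ is
$$\om_{\cC}(x,y):=\tr(\kappa(x)\circ\kappa(y)).$$
It commutes with pull-back, and does not change if $\cC$ is tensored by a line bundle on $T$. We write $\rk\om_{\cC}$ for its generic rank, which is preserved by dominant pull-back. If the members of $\cC$ are stable of class $u$, then $\om_{\cC}$ is the pull-back of the symplectic form of $M^s_{\s}(u)$. Hence in this case
\begin{equation}\label{trivbound}
\rk\om_{\cC}\le u^2+2.
\end{equation}

\begin{lmm}\label{additive}
If $\cC'\to\cC\to\cC''$ is an exact triangle of families then $\om_{\cC}=\om_{\cC'}+\om_{\cC''}$.
\end{lmm}
\begin{proof}
Suppose that $\alpha$ is trivial. The Kodaira-Spencer map is a component of the Atiyah class. Hence $\om_{\cC}$ is a universal non-zero multiple of the component of $ch_2(\cC)\in H^2(\Omega^2_{S\times T})$ in $H^2(\cO_S)\otimes H^0(\Omega^2_T)$, see Chapter~10 of~\cite{hl}. The lemma follows because $ch_2$ is additive. In general tensor with an $\alpha^{-1}$-twisted vector bundle $V$ on $S$: this multiplies the three forms by $\rk V$.
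\end{proof}

\subsection{Local structure}
Let $P=\bigoplus_i P_i\otimes V_i$, where the $P_i$ are pairwise non-isomorphic $\s$-stable objects of the same phase. Let $G:=\prod GL(V_i)$ and let $\mu\colon\Ext^1(P,P)\to\Ext^2(P,P)$ be the Yoneda square. The following is Theorem~5.11 of~\cite{davison}, see also~\cite{as}.

\begin{thm}\label{local}{\rm[Davison]}
There are an affine $G$-scheme $U$, a fixed point $o\in U$ and \'etale maps
$$[\mu^{-1}(0)/G]\longleftarrow[U/G]\longrightarrow\gM_{\s}(v(P))$$
sending $o$ to $0$ and to $P$ respectively. Both are obtained by base change from maps of good moduli spaces. In particular they preserve stabilizers and closed points.
\end{thm}

\begin{lmm}\label{sumdim}
Let $E$ be $\s$-semistable with $\Hom(E,E)=\CC$, and let $P_1,\ldots,P_r$ be its distinct stable factors. Then $\sum_i(v(P_i)^2+2)\le v(E)^2+2$.
\end{lmm}
\begin{proof}
Apply Theorem~\ref{local} to the graded object $P$ of $E$. Since $E$ specializes to $P$, it lies in the image of $[U/G]$. Let
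$$V_0:=\bigoplus_i\Ext^1(P_i,P_i)\otimes\mathrm{Id}_{V_i}\subset\Ext^1(P,P).$$
The Yoneda pairing on $\Ext^1(P_i,P_i)$ is alternating and $\Ext^2(P_i,P_j)=0$ for $i\not=j$. Hence $\mu$ is invariant under translation by $V_0$, and $[\mu^{-1}(0)/G]=V_0\times[R/G]$ for some $G$-scheme $R$. At a point with stabilizer $\CC^{*}$ this stack has dimension at least $\dim V_0-1$. On the other hand $\gM_{\s}(v(E))$ has dimension at most $\dim\Ext^1(E,E)-1=v(E)^2+1$ at $E$.
\end{proof}

\section{The test objects}\label{test}
Throughout this section $w\in N$ is primitive, $q:=w^2\ge2$, and $k\ge2$.

\subsection{Stability conditions adapted to $w$}
Choose $b_0\in N\otimes\RR$ with $b_0^2>0$ and $b_0^{\bot}\cap N=\ZZ w$. Let $\cK$ be the connected component containing $b_0$ of
$$\{b\in w^{\bot}\otimes\RR\ |\ b^2>0,\ \la b,s\ra\not=0\text{ for all roots }s\in w^{\bot}\}.$$
It is a convex cone. For $b\in\cK$ put
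$$\Omega_b:=\frac{w}{\sqrt q}+i\frac{b}{\sqrt{b^2}},\qquad y_b(u):=\frac{\la b,u\ra}{\sqrt{b^2}}.$$
Replacing $w$ by $-w$ if necessary we assume that $\Omega_b\in\cP^{+}$. By~(S1) the $\Omega_b$ lift to a continuous family of stability conditions $\s_b$. The orthogonal complement of $w$ and $b$ is negative definite, so
\begin{equation}\label{hodgeindex}
u^2\le \frac{\la w,u\ra^2}{q}+y_b(u)^2\qquad\text{for all }u\in N.
\end{equation}

\begin{lmm}\label{adapted}
\begin{itemize}
\item[(1)] The abelian category $\cA$ of $\s_b$-semistable objects of phase $1/2$ does not depend on $b\in\cK$. Hence neither do its stable objects.
\item[(2)] Let $E\in\cA$ be stable, $u:=v(E)$ and $e:=\max\{u^2,0\}$. There exists $b\in\cK$ such that $y_b(u)^2<e+1$.
\end{itemize}
\end{lmm}
\begin{proof}
(1): The set of $b$ for which a given object is semistable of phase $1/2$ is closed. It is also open. Indeed the stable factors remain stable near $b$, and their central charges remain purely imaginary because their classes lie in $w^{\bot}$.

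(2): Let $\beta:=\la b_0,u\ra>0$ and $b_t:=b_0+tu$. Let $I$ be the interval of $t\ge0$ such that $\la b_t,u\ra=\beta+tu^2$ is positive. We claim that $b_t\in\cK$ for $t\in I$. First, $b_t^2=b_0^2+t\beta+t(\beta+tu^2)>0$. Next, if $E'\in\cA$ is stable and not isomorphic to $E$, then $\la u,v(E')\ra=\dim\Ext^1(E,E')\ge0$. Thus $b_t$ is positive on the class of every non-zero object of $\cA$. By~(S4) and~(S2) every root $s\in w^{\bot}$ with $\la b_0,s\ra>0$ is such a class. This proves the claim. Finally
$$y_{b_t}(u)^2=\frac{(\beta+tu^2)^2}{b_0^2+2t\beta+t^2u^2}$$
tends to $e$ as $t$ tends to $\sup I$.
\end{proof}

\subsection{A numerical lemma}
\begin{lmm}\label{numerical}
Let $b\in\cK$, let $e\ge0$ be even and let $u_1,\ldots,u_l\in N$ with $l\ge2$. Put $a_j:=|\la w,u_j\ra|$ and $y_j:=y_b(u_j)$. Suppose that
$$a_j\ge1,\qquad \sum a_j=kq,\qquad y_j\ge0,\qquad \Big(\sum y_j\Big)^2<e+1.$$
Then
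$$\sum_{j=1}^{l}(u_j^2+2)\le k^2q+e+4-2k.$$
\end{lmm}
\begin{proof}
We have $l\le kq$ and
$$\sum a_j^2\le(kq-l+1)^2+l-1=k^2q^2-(l-1)(2kq-l).$$
Hence~(\ref{hodgeindex}) gives
\begin{equation}\label{fl}
\sum(u_j^2+2)<k^2q+e+3-2f(l),\qquad f(l):=(l-1)\Big(k-1-\frac{l}{2q}\Big).
\end{equation}
The function $f$ is concave and $f(2)=k-1-1/q\ge k-3/2$. If $k\ge3$ then $f(kq)=(kq-1)(k-2)/2\ge k-3/2$. If $k=2$ then $f(2q-1)=f(2)$. Thus $f(l)\ge k-3/2$ unless $k=2$ and $l=2q$. Outside this case the left-hand side of~(\ref{fl}) is smaller than $k^2q+e+6-2k$, and we are done because both numbers are even.

Suppose that $k=2$ and $l=2q$. We must prove that $\sum u_j^2\le e$. All the $a_j$ equal $1$, so $u_j^2\le 1/2+y_j^2$. Let $p$ be the number of indices with $u_j^2>0$. For these indices $u_j^2\ge2$, hence $y_j^2\ge3/2$. Therefore
$$\sum u_j^2\le\frac p2+\Big(\sum y_j\Big)^2-\frac32\,p(p-1)<e+\frac32,$$
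and we conclude by parity.
\end{proof}

\subsection{Divisibility}
If $F$ is $\s_b$-semistable of phase $0$ and $E\in\cA$, then comparison of phases and Serre duality give
\begin{equation}\label{twoterm}
\Ext^i(F,E)=0\quad\text{for }i\not=0,1.
\end{equation}
If $v(F)=kw$ we also have $\chi(F,E)=0$.

\begin{lmm}\label{divisible}
There is a connected component $\gN$ of the stack of $\s_{b_0}$-stable objects of class $kw$ and phase $0$ with the following property. For every $E\in\cA$, the value of $\dim\Hom(F,E)$ at a general $F\in\gN$ is a multiple of $k$.
\end{lmm}
\begin{proof}
By our choice of $b_0$, the stability condition $\s_{b_0}$ lies on no wall for $w$. By~(S4) there is a stable $F_0$ of class $w$ and phase $0$. Write $\dim\Ext^1(F_0,F_0)=2m$, so that $m\ge2$. We apply Theorem~\ref{local} to $F_0\otimes\CC^k$. Here $G=GL_k$ and, in a symplectic basis,
$$\mu^{-1}(0)=\Big\{(x_i,x'_i)\in\mathfrak{gl}_k^{\,2m}\ \Big|\ \sum_{i=1}^m[x_i,x'_i]=0\Big\}.$$
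This contains the linear space $\{x'_1=\cdots=x'_m=0\}$. Let $W\subset U$ be the component through $o$ of its inverse image; it is a smooth $G$-variety. Since $m\ge2$, a general $m$-tuple of matrices has closed orbit and stabilizer $\CC^{*}$. Hence a dense open invariant subset $W^s\subset W$ parametrizes stable objects. Let $\gN$ be the component containing them, and $g\colon[W^s/G]\to\gN$ the classifying map.

Let $\cH$ be the relative $\Hom$-sheaf on $\gN$ from the universal object to $E$. We must show that $k$ divides $\rk\cH$. As $\gN$ is smooth, $\cH$ is perfect, and therefore
$$\rk\cH=\sum_i(-1)^i\rk L_ig^{*}\cH.$$
Each $L_ig^{*}\cH$ is an equivariant coherent sheaf on $W^s$ on which the centre of $G$ acts with weight $-1$. It extends to a coherent sheaf $\cG$ on $W$ with the same properties. Since $W$ is smooth,
$$\rk\cG=\sum_j(-1)^j\dim\mathrm{Tor}_j(\cG,\CC_o).$$
Each Tor group is a representation of $GL_k$ on which a scalar $t$ acts as $t^{-1}$. The determinant of such a representation is a power of $\det$, hence its dimension is divisible by $k$.
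\end{proof}

We fix $\gN$ from now on. Being smooth and connected, it is irreducible.

\begin{lmm}\label{persist}
For every $b\in\cK$ the general $F\in\gN$ is $\s_b$-stable of phase $0$.
\end{lmm}
\begin{proof}
Let $b_t:=(1-t)b_0+tb$. By openness it suffices to find one $F\in\gN$ which is $\s_{b_t}$-stable for all $t\in[0,1]$. Suppose that there is none, and let $t(F)>0$ be the first value at which $F$ is not stable. At that value $F$ is strictly semistable of phase $0$, so the classes $u_j$ of its stable factors satisfy $\la b_{t(F)},u_j\ra=0$. The functions $t\mapsto\la b_t,u_j\ra$ do not all vanish identically, for otherwise the factors would be stable of phase $0$ for slightly smaller $t$ as well. Hence $t(F)$ lies in a countable set.

It follows that for some $t$ the general $F\in\gN$ is strictly $\s_{b_t}$-semistable. Apply Lemma~\ref{relfilt} to a family dominating $\gN$. Its $2$-form has rank $k^2q+2$. The factors have classes $u_j$ with $\la w,u_j\ra\ge1$ and $y_{b_t}(u_j)=0$. Lemma~\ref{additive}, Inequality~(\ref{trivbound}) and Lemma~\ref{numerical} with $e=0$ give
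$$k^2q+2\le\sum(u_j^2+2)\le k^2q+4-2k.$$
This is absurd because $k\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
\subsection{The cone of a map $F\to E$}
We keep the notation of Section~\ref{test}.

\begin{prp}\label{key}
Let $\cE$ be a family of stable objects of $\cA$, of class $u$, over a smooth variety $T$. Suppose that $\Hom(F,\cE_t)\not=0$ for all $F\in\gN$ and $t\in T$. Then
$$\rk\om_{\cE}\le u^2+2-2k.$$
In particular no such family exists if $u^2+2<2k$.
\end{prp}
\begin{proof}
Let $e:=\max\{u^2,0\}$ and choose $b$ as in Item~(2) of Lemma~\ref{adapted}. Stability will refer to $\s_b$. By Lemma~\ref{persist} there is a family $\cF$ of stable objects of phase $0$ over a smooth variety $T_1$ which is \'etale over the coarse space of $\gN$.

Let $B\subset T\times T_1$ be the dense open set on which $\dim\Hom(F,E)$ takes its minimum value $h$. By hypothesis $h>0$, so Lemma~\ref{divisible} gives
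\begin{equation}\label{hk}
h\ge k.
\end{equation}
The lines in the spaces $\Hom(F,E)$ form a $\PP^{h-1}$-bundle $P\to B$. On $S\times P$ we have a tautological triangle
$$\cF\otimes\cO_P(-1)\longrightarrow\cE\longrightarrow\cC.$$
By Lemma~\ref{additive}, $\om_{\cC}$ is the pull-back of the form $\om_{\cE}-\om_{\cF}$ on $B$. Hence, on $P$ or on any smooth variety over $P$ which dominates $B$,
\begin{equation}\label{rankcone}
\rk\om_{\cC}=\rk\om_{\cE}+k^2q+2.
\end{equation}
Let $P'\subset P$ be the closed set where the cone is not stable.

\medskip\noindent{\sl Case 1: $P'$ dominates $B$.}
The cone $C$ of a non-zero $\phi\colon F\to E$ is an extension of $F[1]$ by $E$. Thus its stable factors have phases in $[1/2,1]$. None of them has phase $1/2$. Otherwise there would be a non-zero map $C\to E'$ with $E'$ stable of phase $1/2$. Since $\Hom(F[1],E')=0$, the composition $E\to C\to E'$ would be non-zero, hence an isomorphism. Then $E\to C$ would be split injective, and $\phi$ would vanish.

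Apply Lemma~\ref{relfilt} to a component of $P'$ dominating $B$. We get $l\ge2$ families of stable objects. Their classes $u_j$ satisfy
$$\sum u_j=u-kw,\qquad \la w,u_j\ra\le-1,\qquad y_b(u_j)\ge0.$$
Since $\la w,u\ra=0$ and $y_b(u-kw)^2=y_b(u)^2<e+1$, Lemma~\ref{numerical} applies. Together with Lemma~\ref{additive}, (\ref{trivbound}) and~(\ref{rankcone}) it gives
$$\rk\om_{\cE}+k^2q+2\le\sum(u_j^2+2)\le k^2q+e+4-2k.$$
Thus $0\le\rk\om_{\cE}\le e+2-2k$. As $k\ge2$ this forces $e>0$, so $e=u^2$ and we are done.

\medskip\noindent{\sl Case 2: $P'$ does not dominate $B$.}
After shrinking $B$ all the cones are stable. They define a map
$$g\colon P\longrightarrow M^s_{\s_b}(u-kw)$$
to a symplectic space of dimension $u^2+k^2q+2$.

We claim that $g$ is finite on each fibre of $P\to B$. Since $u-kw$ and $w$ are linearly independent, there is an object $A\in\cD$ with $\chi(A,C)=0$ and $\chi(A,F)\not=0$. By the first condition the line bundle $\det R\Hom(A,\cC)$ is a pull-back by $g$. Its restriction to a fibre is $\cO_{\PP^{h-1}}(\chi(A,F))$, which has non-zero degree on every curve. This proves the claim.

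Consequently, at a general point of $P$, the differential $dg$ is injective on the tangent space to the fibre. Let $V$ be the image of $dg$. The restriction of the symplectic form to $V$ has rank given by~(\ref{rankcone}). Its kernel $V\cap V^{\bot}$ contains the image of the tangent space to the fibre, because $\om_{\cC}$ is pulled back from $B$. For any subspace of a symplectic vector space, the rank plus twice the dimension of the kernel is at most the dimension of the ambient space. Hence
$$\rk\om_{\cE}+k^2q+2+2(h-1)\le u^2+k^2q+2.$$
The proposition follows from~(\ref{hk}).
\end{proof}

\subsection{Choice of the stability condition}\label{choice}
Let $X$ and $L$ be as in Theorem~\ref{main}. If $L=jL_0$, the statement for $(L_0,jk)$ implies that for $(L,k)$; hence we may assume that $L$ is primitive. For $k=1$ the theorem says that $|L|$ is not empty. This follows from Kawamata-Viehweg vanishing and the formula $\chi(L)=\binom{q/2+n+1}{n}$, where $q>0$ is the square of $L$, see~\cite{egl}. Thus we assume that $k\ge2$.

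Let $p\in\wt H(X)$ be a primitive isotropic $(1,1)$-class. Identify $\wt H(X)$ with the Mukai lattice in such a way that $p=(0,0,1)$. The period is then of the form $(0,\eta,\lambda)$. There is an integral $(1,1)$-class $(r,\ell,s)$ with $r\not=0$, and orthogonality to the period gives $\lambda=\eta\cdot\ell/r$. By surjectivity of the period map $\wt H(X)\cong\wt H(S,\alpha)$, where $S$ has period $\eta$ and $\alpha$ is given by the $B$-field $\ell/r$ (compare~\cite{huy}). The surface $S$ is projective because $N$ contains a positive definite plane.

Let $v\in N$ be as in~(\ref{markemb}). Take $w=\pm c_1(L)$ and $b_0$ as in Section~\ref{test}, with $\la b_0,v\ra>0$. Since $L$ is nef, there is $w'\in v^{\bot}\subset N\otimes\RR$, as close to $w$ as we wish, such that $\pm w'$ is an ample real class on $X$ (with the same sign) and $(w')^{\bot}\cap N=\ZZ v$. Let $\s$ be the stability condition close to $\s_{b_0}$ obtained by replacing $w$ with $w'$ in $\Omega_{b_0}$. It lies on no wall for $v$. By~(S2) the objects parametrized by $M^s_{\s}(v)$, of phase $1/2$, belong to $\cA$.

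By~(S4) one of the maps $\pm\theta\colon H^2(X;\ZZ)\to H^2(M^s_{\s}(v);\ZZ)$ sends an ample class to an ample class. It is a Hodge isometry and it extends to the lattices $\wt H$. By the Global Torelli Theorem (\cite{verbitsky}, and Theorems~1.3 and~9.8 of~\cite{markman}) it is induced by an isomorphism. Therefore we may assume that
$$X=M^s_{\s}(v),\qquad c_1(L)=\pm\theta(w).$$

\subsection{Theta functions}\label{theta}
Let $F\in\gN$. By~(\ref{twoterm}), as $E$ varies in $X$ the complex $R\Hom(F,E)$ is locally represented by a map between two vector bundles of the same rank. Its determinant is a section of a line bundle which descends to $X$, because $\chi(F,E)=0$, and whose class is $\pm\theta(kw)$. The section vanishes exactly where $\Hom(F,E)\not=0$. Let
$$\Sigma:=\{E\in X\ |\ \Hom(F,E)\not=0\text{ for all }F\in\gN\}.$$
It suffices to prove~(\ref{mainineq}) for every irreducible subvariety $Y\subset\Sigma$. Indeed this gives $\Sigma\not=X$, so one of our sections is non-zero. The line bundle is then $kL$ rather than $-kL$, and the base locus of $|kL|$ is contained in $\Sigma$.

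Let $Y\subset\Sigma$ be irreducible. A universal family exists \'etale locally on $X$. By Lemma~\ref{relfilt} there is a smooth variety $T$ dominating $Y$ over which the universal family $\cE$ is an iterated extension of families of stable objects of $\cA$. After shrinking $T$, any two of these families are either isomorphic or non-isomorphic at every point. Let $\cE_1,\ldots,\cE_r$ be the distinct ones, with classes $v_i$ and multiplicities $d_i$. By Lemma~\ref{additive}
$$\om_{\cE}=\sum_i d_i\,\om_{\cE_i}.$$
The closed sets $\{\Hom(F,\cE_{i,t})\not=0\}$ cover $T\times\gN$, which is irreducible. Hence one of them, say the first, is all of $T\times\gN$. We apply Proposition~\ref{key} to $\cE_1$, Inequality~(\ref{trivbound}) to the other factors, and then Lemma~\ref{sumdim}:
$$\rk(Y)=\rk\om_{\cE}\le\sum_{i=1}^r(v_i^2+2)-2k\le v^2+2-2k=2(n-k).$$
This proves Theorem~\ref{main}. Corollary~\ref{maincor} follows by~(\ref{rankcod}).\qed

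\section{Deformations}\label{deform}
The next lemma is a variant of the usual argument for density of Noether-Lefschetz loci, see~\cite{oguiso}.

\begin{lmm}\label{dense}
A family of polarized manifolds of $K3^{[n]}$-type over a disc, with non-constant period map, has a modular fibre.
\end{lmm}
\begin{proof}
Trivialize the lattices $\wt H(X_t)$ and let $\eta_t$ be the period. Let $N_0$ be the sublattice of classes which are of type $(1,1)$ for all $t$. It contains $v$ and the polarization, so it has signature $(2,r-2)$ for some $r\ge2$. If $r\ge5$ it contains an isotropic vector by Meyer's Theorem, and we are done.

Otherwise $\Lambda:=N_0^{\bot}$ is indefinite of rank at least $20$. Thus the quadric $\{x^2=-v^2\}\subset\Lambda\otimes\RR$ has a rational point, and its rational points are dense. The vectors of $\Lambda\otimes\RR$ orthogonal to $\eta_0$ form a negative definite subspace. Since the period is not constant, this subspace is not orthogonal to all the $\eta_t$. Hence there is $x_0$ on the quadric such that the holomorphic function $t\mapsto\la x_0,\eta_t\ra$ vanishes at $0$ but not identically. By Hurwitz's Theorem, for a rational point $x$ of the quadric close to $x_0$ there is a $t$ with $\la x,\eta_t\ra=0$. Then a multiple of $v+x$ is a non-zero isotropic integral $(1,1)$-class in $\wt H(X_t)$.
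\end{proof}

\noindent{\bf Proof of Theorem~\ref{almostall}.}
By Matsusaka's Theorem all the couples $(X,L)$ in question occur in one smooth polarized family over a scheme $Q$ of finite type. Let $Q_k\subset Q$ be the set where~(\ref{mainineq}) fails for some subvariety of the base locus of $|kL|$. It is empty for $k\gg0$.

The set $Q_k$ is constructible. Indeed, by Kodaira vanishing the base loci are the fibres of a closed subset of the total space. Stratify $Q$ and this subset so that each stratum is smooth over a stratum of $Q$. Then $t\in Q_k$ if and only if the symplectic form has rank greater than $2(n-k)$ on the relative tangent space of a stratum at some point over $t$.

Write $\bigcup_k Q_k$ as a finite union of smooth connected locally closed sets. By Theorem~\ref{main} they contain no modular fibre. By Lemma~\ref{dense} the period map is locally constant on each of them. By Local Torelli~\cite{beau} each of them parametrizes a single isomorphism class.\qed

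\section{Examples and complements}
\subsection{The case $k=1$}
Let $S$ be an elliptic $K3$ surface with a section $R$ and fibre $C$, and let $H:=R+gC$ with $g\ge2$. Then $H$ is nef and big and $R$ is the base locus of $|H|$. The induced line bundle $L$ on $S^{[n]}$ is nef and big, and $H^0(L)=\mathrm{Sym}^nH^0(H)$. Thus the divisor of subschemes meeting $R$ is contained in the base locus of $|L|$. It has rank $2n-2$, so equality holds in~(\ref{mainineq}).

\subsection{Generalized Kummer varieties}
Let $A$ be an abelian surface, $v$ a primitive Mukai vector with $v^2=2n+2\ge6$, and $\s$ a stability condition lying on no wall for $v$. A fibre $X$ of the Albanese map of $M:=M^s_{\s}(v)$ is an irreducible symplectic manifold of dimension $2n$, of generalized Kummer type.

\begin{thm}
The conclusions of Theorem~\ref{main} and Corollary~\ref{maincor} hold for every nef and big line bundle $L$ on $X$.
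\end{thm}
\begin{proof}
As before we may assume that $L$ is primitive. The case $k=1$ follows from $\chi(L)=(n+1)\binom{q/2+n}{n}$, see~\cite{debarre}, so let $k\ge2$. Facts (S1)--(S3), Theorem~\ref{local} and the existence of a stable object of class $w$ hold for $D^b(A)$. In~(S1) no hyperplanes are removed, and so we remove none in the definition of $\cK$. With this simplification Section~\ref{test} and Proposition~\ref{key} apply unchanged.

Subsection~\ref{choice} is replaced by a theorem of Yoshioka~\cite{yoshioka}. Normalize $\Omega$ so that $\la\Omega,v\ra\in i\RR_{>0}$. Then $M$ depends only on the chamber of the positive cone of $v^{\bot}$ which contains $\mathrm{Re}\,\Omega$, and determinant line bundles identify this chamber with the ample cone of $X$. Hence $L$ corresponds to a vector $w$ in the closure of the chamber, and we may take $\s$ close to $\s_{b_0}$.

Define $\Sigma\subset M$ as in Subsection~\ref{theta}. The argument given there shows that every subvariety of $\Sigma$ has rank at most $v^2+2-2k=2n+4-2k$. The connected group $A\times\widehat A$ preserves $\gN$, hence also $\Sigma$. The action map $X\times A\times\widehat A\to M$ is \'etale. Since $X$ is simply connected, the symplectic form pulls back to a sum of symplectic forms on $X$ and on $A\times\widehat A$. Thus $\rk(Y)+4\le 2n+4-2k$ for every subvariety $Y\subset\Sigma\cap X$. We conclude by restricting the theta functions to $X$.
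\end{proof}

\begin{thebibliography}{99}
\bibitem{ahh} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, {\it Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem{as} E.~Arbarello, G.~Sacc\`a, {\it Singularities of Bridgeland moduli spaces for K3 categories: an update}, preprint (2023).
\bibitem{blmnps} A.~Bayer, M.~Lahoz, E.~Macr\`\i, H.~Nuer, A.~Perry, P.~Stellari, {\it Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{bm1} A.~Bayer, E.~Macr\`\i, {\it Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{bm2} A.~Bayer, E.~Macr\`\i, {\it MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem{beau} A.~Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).
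\bibitem{bridgeland} T.~Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{davison} B.~Davison, {\it Purity and 2-Calabi-Yau categories}, Invent. Math. 238 (2024).
\bibitem{debarre} O.~Debarre, {\it Hyper-K\"ahler manifolds}, Milan J. Math. 90 (2022).
\bibitem{dm} H.~Derksen, V.~Makam, {\it Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).
\bibitem{egl} G.~Ellingsrud, L.~G\"ottsche, M.~Lehn, {\it On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).
\bibitem{faltings} G.~Faltings, {\it Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).
\bibitem{han} J.~Han, {\it A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.
\bibitem{hoffmann} N.~Hoffmann, {\it Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007).
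\bibitem{huy} D.~Huybrechts, {\it The K3 category of a cubic fourfold}, Compos. Math. 153 (2017).
\bibitem{hl} D.~Huybrechts, M.~Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{hms} D.~Huybrechts, E.~Macr\`\i, P.~Stellari, {\it Stability conditions for generic K3 categories}, Compos. Math. 144 (2008).
\bibitem{inaba} M.~Inaba, {\it Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface}, Adv. Math. 227 (2011).
\bibitem{iqs} G.~Ivanyos, Y.~Qiao, K.~V.~Subrahmanyam, {\it Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity 26 (2017).
\bibitem{markman} E.~Markman, {\it A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8 (2011).
\bibitem{mayer} A.~Mayer, {\it Families of K-3 surfaces}, Nagoya Math. J. 48 (1972).
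\bibitem{mukai} S.~Mukai, {\it Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).
\bibitem{ogrady} K.~G.~O'Grady, {\it Involutions and linear systems on holomorphic symplectic manifolds}, Geom. Funct. Anal. 15 (2005).
\bibitem{ogchow} K.~G.~O'Grady, {\it Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).
\bibitem{oguiso} K.~Oguiso, {\it Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003).
\bibitem{fujita} OpenAI, {\it Fujita's freeness conjecture}, preprint (2026), github.com/openai/math.
\bibitem{pilastro} A.~Pilastro, {\it On Fujita's conjecture for a general hyperk\"ahler manifold in the standard series of examples}, arXiv:2602.12439.
\bibitem{popa} M.~Popa, {\it Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves}, Duke Math. J. 107 (2001).
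\bibitem{riess} U.~Rie\ss, {\it Base divisors of big and nef line bundles on irreducible symplectic varieties}, Ann. Inst. Fourier 73 (2023).
\bibitem{toda} Y.~Toda, {\it Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).
\bibitem{varesco} M.~Varesco, {\it Towards generic base-point-freeness for hyperk\"ahler manifolds of generalized Kummer type}, preprint (2022).
\bibitem{verbitsky} M.~Verbitsky, {\it Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013).
\bibitem{yoshioka} K.~Yoshioka, {\it Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).
\end{thebibliography}
\end{document}
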